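\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\mx}{\mu_{\max}}
\newcommand{\mn}{\mu_{\min}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Non-emptiness of BN-loci in genus 5]{Non-emptiness of higher rank BN-loci on every curve of genus 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-hyperelliptic curve of genus 5, and in particular for every trigonal one, we determine all triples $(n,d,k)$ for which there is a stable, or a semistable, bundle of rank $n$ and degree $d$ with $k$ independent sections.
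\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $5$. The Brill-Noether locus $B(n,d,k)$ consists of the stable bundles on $C$ of rank $n$ and degree $d$ with $h^0\ge k$, and $\widetilde B(n,d,k)$ is its semistable analogue. It is known which of these loci are non-empty when $C$ is hyperelliptic (see \cite{bmno} and \cite[Section 2]{ln}) and when $d\le2n$ \cite{bgn,m1,m2}. By Serre duality, what remains is the range $2<\mu\le4$ on non-hyperelliptic curves, where $\mu=\frac dn$. Here Lange and Newstead \cite[Theorems 4.10 and 5.2]{ln} proved upper bounds for $k$, which they did not expect to be optimal, and gave many examples.

In this paper we solve the remaining problem completely. The first result concerns trigonal curves.

\medskip
\noindent{\bf Theorem \ref{thmT}.} \emph{Let $C$ be a trigonal curve of genus $5$ and $2<\mu\le4$. Then $B(n,d,k)\ne\emptyset$ if and only if one of the following holds.
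\begin{enumerate}
\item[(i)] $2<\mu<\frac52$, $13k\le8n+4d$ and $(n,d,k)\ne(3t,7t,4t)$ for $t\ge2$;
\item[(ii)] $\mu=\frac52$, and $3k\le4n$ or $(n,d,k)=(2,5,3)$;
\item[(iii)] $\frac52<\mu<3$, $17k\le9n+6d$ and $(n,d,k)\ne(4t,11t,6t)$ for $t\ge2$;
\item[(iv)] $\mu=3$, and $2k\le3n$ or $(n,d,k)=(1,3,2)$;
\item[(v)] $3<\mu\le4$, $5k\le2n+2d$ and $(n,d,k)\ne(t,4t,2t)$ for odd $t\ge3$.
\end{enumerate}
The criterion for $\widetilde B(n,d,k)\ne\emptyset$ is obtained by dropping the exclusions in {\rm(i)}, {\rm(iii)}, {\rm(v)} and using the inequalities $2k\le3n$ in {\rm(ii)} and $k\le2n$ in {\rm(iv)}.}
\medskip

Thus, for $2<\mu<3$, the bounds of \cite{ln} are attained only at $\mu=\frac73$ and $\mu=\frac52$, and for $3<\mu<4$ they can be lowered by exactly $\frac{2n}5$.

For Clifford index $2$ there are infinitely many ranges of slopes. The answer is the same for all such curves, including the bielliptic ones and those with vanishing theta-nulls. Put
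$$\nu_m=4-\tfrac4m,\qquad c_m=2m^2+2m+1,\qquad z_m=\left(\tfrac{m(m+1)}2,\ 2m^2-1,\ m^2\right).$$

\noindent{\bf Theorem \ref{thmC}.} \emph{Let $C$ be a curve of genus $5$ and Clifford index $2$.
\begin{enumerate}
\item[(i)] Suppose that $\nu_m<\mu\le\nu_{m+1}$ with $m\ge2$. Then $B(n,d,k)\ne\emptyset$ if and only if either $c_mk\le m^2d+4mn$ and $(n,d,k)\ne tz_m$ for $t\ge2$, or $(n,d,k)=((m+1)^2,4m(m+1),c_m)$.
\item[(ii)] $B(n,4n,k)\ne\emptyset$ if and only if $k<2n$ or $k=2n\le4$.
\item[(iii)] For $m\ge2$ and $\nu_m<\mu<\nu_{m+1}$, $\widetilde B(n,d,k)\ne\emptyset$ if and only if $c_mk\le m^2d+4mn$. For $\mu=\nu_{m+1}$ or $\mu=4$, the condition is $k\le n+\frac{d^2}{16n}$.
\end{enumerate}}
\medskip

Among results later than \cite{ln}, Feyzbakhsh and Li \cite{fl} have a bound for curves on suitable K3 surfaces, which in genus $5$ reads $\frac kn\le\frac65+\frac5{64}\mu^2$. Brambila-Paz and Newstead \cite{bpn}, using a theorem of Farkas and Larson, settle the case $k=n+1$ on a general curve.

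Our upper bounds come from multiplication maps and dual spans, in the tradition of Butler \cite{bu}, Mercat \cite{m1} and \cite{ln}. For existence, we construct a sheaf with the required sections, often by extensions as in \cite{bgn}, and deform it to a stable bundle. The dimension count is modelled on that of Dr\'ezet and Le Potier \cite{dl}; for related counts with coherent systems, see \cite{fno}. On a trigonal curve the Brill-Noether number can be very negative, so deforming a space of sections is not enough. We deform instead a homomorphism from a sum of copies of $\cO$ and of one special bundle. Section \ref{cliff} was suggested by the relation between intersections of quadrics and Clifford algebras \cite{ku} (see also \cite{ak}), but uses no derived categories.

Section \ref{back} lists the results we quote and Section \ref{nonh} contains the tools common to both cases. The theorems are proved in Sections \ref{trig} and \ref{cliff}. In Section \ref{ext}, we settle the cases of low rank and of $k=n+1$ left open in \cite{ln}.

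\section{Background and some known results}\label{back}

From now on, $C$ is non-hyperelliptic of genus $5$ with canonical bundle $K$, and $k\ge1$ in $B(n,d,k)$. A sheaf $E$ has rank $n_E$, degree $d_E$ and slope $\mu(E)$, and its extreme Harder-Narasimhan slopes are $\mx(E)$ and $\mn(E)$. Torsion sheaves have slope $+\infty$, and conditions on slopes are vacuous for the zero sheaf. For a bundle $E$, put
$$E^\dagger=K\otimes E^*,\qquad\lambda(E)=\frac{h^0(E)}{n_E},\qquad\Lambda(E)=\max_{0\ne E'\subset E}\lambda(E'),$$
where $E'$ runs over subsheaves. Then $\mu(E^\dagger)=8-\mu(E)$ and $\lambda(E^\dagger)=\lambda(E)+4-\mu(E)$.

The \emph{stable factors} of $E$ are the Jordan-H\"older factors of its Harder-Narasimhan factors. At least one of them has $\lambda\ge\lambda(E)$. Hence a bound for $\lambda$ on stable bundles of slope $\le\mx(E)$ is a bound for $\Lambda(E)$. The stable factors of a proper subsheaf of a stable bundle $E$ have slope $<\mu(E)$.

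Let $M_E$ be the kernel of $H^0(E)\otimes\cO\to E$. If $E$ is generated, its dual span is $D(E)=M_E^*$. The kernel of the multiplication map
\begin{equation}\label{mult}
H^0(E)\otimes H^0(F)\to H^0(E\otimes F)
\end{equation}
is $H^0(M_E\otimes F)$, which is $\Hom(D(E),F)$ if $E$ is generated.

\begin{prop}[\cite{bgn,m1,m2}]\label{small}
Let $0<d\le2n$. Then $B(n,d,k)\ne\emptyset$ if and only if either $5k\le4n+d$ and $(n,d,k)\ne(t,t,t)$ for $t\ge2$, or $(n,d,k)=(4,8,5)$. Moreover $B(4,8,5)=\{D(K)\}$.
\end{prop}

\begin{prop}\label{known}
Let $E$ be a semistable bundle of slope $\mu$.
\begin{enumerate}
\item[(i)] If $2<\mu\le\frac73$, then $\lambda(E)\le\frac{\mu+3}4$. If $\mu>\frac73$, then $\lambda(E)\le\mu-1$.
\item[(ii)] If $\mu=\frac73$, $\lambda(E)=\frac43$ and $n_E>3$, then $E$ is not stable.
\item[(iii)] If $C$ has Clifford index $2$ and $1\le\mu\le4$, then $\lambda(E)\le\frac{\mu+2}3$.
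\end{enumerate}
\end{prop}

For (i) and (ii), see \cite[Propositions 3.3--3.5]{ln}; (iii) is contained in \cite[Theorem 2.1]{m}.

\begin{prop}[{\cite[Lemma 3.6, Propositions 4.13 and 4.16]{ln}}]\label{rank2}
Let $C$ be trigonal with trigonal bundle $T$. The only element of $B(2,5,3)$ is $U=D(K\otimes T^*)$. The loci $B(2,6,3)$ and $B(2,8,4)$ are non-empty.
\end{prop}

\section{Non-hyperelliptic curves of genus 5}\label{nonh}

\begin{lem}\label{tensor}
Let $E$ and $F$ be bundles.
\begin{enumerate}
\item[(i)] If $(\Lambda(E)-1)(\Lambda(F)-1)<1$, then \eqref{mult} is injective.
\item[(ii)] Suppose that $\lambda(E)>1$ and that $\lambda(E')<\lambda(E)$ for all proper non-zero subsheaves $E'$. Then $E$ is generated, and every proper non-zero quotient bundle $I$ of $D(E)$ has $\lambda(I)>\frac{\lambda(E)}{\lambda(E)-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a non-zero map $F^*\to M_E$, let $V\subset H^0(E)$ be the smallest subspace such that $V\otimes\cO$ contains the image, and let $v=\dim V$. Then $V^*$ injects into $H^0(F)$. Let $E_1\subset E$ and $F_1\subset F$ be generated by $V$ and $V^*$. The composite $F_1^*\hookrightarrow V\otimes\cO\twoheadrightarrow E_1$ is zero. So $v\ge n_{E_1}+n_{F_1}$, that is,
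$$\Big(\frac v{n_{E_1}}-1\Big)\Big(\frac v{n_{F_1}}-1\Big)\ge1.$$
This proves (i). In (ii), the subsheaf generated by $H^0(E)$ has $\lambda\ge\lambda(E)$, so it is $E$. Taking $F=I$ gives the weak inequality. Equality would force $E_1=E$, $v=h^0(E)$ and $n_I=v-n_E$, so $I=D(E)$.
\end{proof}

A \emph{pair} is a homomorphism $\ph:W\to E$ from a bundle to a coherent sheaf which is injective on global sections. We write $N=\ker\ph$. The \emph{type} of $\ph$ is $(n_E,d_E,h^0(W))$. For two pairs, put
$$\chi(\ph_1,\ph_2)=\chi(E_1,E_2)-\chi(W_1,E_2)+\hom(W_1,W_2).$$
If $W_1,W_2$ are trivial and the types are $(n_i,d_i,k_i)$, then
\begin{equation}\label{euler}
\chi(\ph_1,\ph_2)=n_1d_2-n_2d_1-4n_1n_2+k_1(k_2-d_2+4n_2).
\end{equation}

A \emph{filtration} of $\ph$ consists of a filtration $0=E^0\subset\dots\subset E^\ell=E$ and a decomposition $W=W_1\oplus\dots\oplus W_\ell$, such that $\ph(W_1\oplus\dots\oplus W_i)\subset E^i$ and the induced maps $\ph_i:W_i\to E_i:=E^i/E^{i-1}$ are pairs. We call it \emph{unobstructed} if, with $N_j=\ker\ph_j$,
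$$\Hom(E_i,N_j\otimes K)=0\quad\text{for all }i\le j.$$
We call $\ph$ \emph{generic} if all its unobstructed filtrations satisfy
\begin{equation}\label{key}
\sum_{i<j}\chi(\ph_i,\ph_j)\ge0.
\end{equation}

\begin{prop}\label{generic}
In the stack of pairs with $n_E$, $d_E$ and the isomorphism class of $W$ fixed, every non-empty open substack contains a generic pair.
\end{prop}

\begin{proof}
The stack of sheaves is smooth of dimension $-\chi(E,E)$. Locally over it, $R\Hom(W,E)$ is represented by a map of vector bundles $A^0\to A^1$, and the homomorphisms $\ph$ are cut out in $A^0$ by $\operatorname{rk}A^1$ equations. After dividing by $\operatorname{Aut}W$, we see that the stack of pairs has dimension $\ge-\chi(\ph,\ph)$ everywhere. It is smooth of this dimension wherever $\Ext^1(E,E)\to\Ext^1(W,E)$ is surjective.

Consider an unobstructed filtration. By Serre duality, $\Ext^1(N_j,X)=0$ for $X=E_j$ and $X=E^{j-1}$. Factoring $\ph_j$ through its image, we deduce that $\Ext^1(E_j,X)\to\Ext^1(W_j,X)$ is surjective. The case $X=E_j$ shows that $\ph_j$ varies in a stack of dimension $-\chi(\ph_j,\ph_j)$.

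Let $\ph_{<j}$ be the pair $W_{<j}=\bigoplus_{i<j}W_i\to X=E^{j-1}$. An extension of $\ph_j$ by $\ph_{<j}$ is given by a class in the kernel of the surjection above and a lifting of $\ph_j$. Allowing for $\Hom(E_j,X)$ and $\Hom(W_j,W_{<j})$, the stack of these extensions has dimension
$$-\chi(E_j,X)+\chi(W_j,X)-\hom(W_j,W_{<j})=-\chi(\ph_j,\ph_{<j}).$$
So the pairs with an unobstructed filtration having given discrete invariants form a locus of dimension at most
$$-\sum_{i\le j}\chi(\ph_j,\ph_i)=-\chi(\ph,\ph)+\sum_{i<j}\chi(\ph_i,\ph_j).$$
The non-generic pairs therefore lie in countably many constructible sets of positive codimension.
\end{proof}

We can thus replace any pair by a generic one while keeping finitely many open conditions. Lower bounds on $\mn(E)$, upper bounds on $\mx(E)$ and $\mx(N)$, and the vanishing of $\Hom(E,P)$ or $\Hom(P,N)$ for a fixed bundle $P$ are all open. (A condition on $N$ fails when $\ph$ kills a member of a certain projective family of subsheaves of $W$, or of maps to $W$.) For semistable $E$, it is also an open condition to have no stable factor isomorphic to a given bundle, or none of rank $1$, since the moduli spaces of semistable bundles are projective.

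\begin{lem}\label{induce}
Let $\ph:P^{\oplus u}\oplus\cO^{\oplus w}\to E$ be a pair and $(E^i)$ a filtration of $E$. Suppose that $u=0$, or that $\Hom(P,E/E^i)\otimes H^0(P)\to H^0(E/E^i)$ is injective for all $i\ge1$. Then $(E^i)$ underlies a filtration of $\ph$ with $W_i\simeq P^{\oplus u_i}\oplus\cO^{\oplus w_i}$.
\end{lem}

\begin{proof}
By induction we can assume $\ell=2$. Change basis in $P^{\oplus u}$ so that $u_1$ copies of $P$ map to $E^1$ and the other $u_2$ give linearly independent maps to $E_2$. Then $H^0(P^{\oplus u_2})$ injects into $H^0(E_2)$. Next change basis in $\cO^{\oplus w}$, and modify it by sections of $P^{\oplus u_2}$, so that $w_1$ basis sections map to $E^1$ and the others are independent in $H^0(E_2)/H^0(P^{\oplus u_2})$.
\end{proof}

\section{Trigonal curves of genus 5}\label{trig}

Let $C$ be trigonal with trigonal bundle $T$, and put $H=K\otimes T^*$. Then $H$ is generated of degree $5$ with $h^0(H)=3$, and $H\simeq T(\Delta)$ for an effective divisor $\Delta$ of degree $2$. For $x\notin\Delta$, the bundle $H(-x)$ is generated with $h^0=2$, so it is its own dual span. The bundle $U=D(H)$ has $\det U=H$ and $U^\dagger\simeq U\otimes T$. For any sheaf $E$,
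$$\chi(E\otimes T^\dagger)=n_E+d_E,\qquad\chi(E\otimes U^\dagger)=3n_E+2d_E.$$
We begin with the upper bounds.

\begin{lem}\label{lU}
Suppose that $\mx(E)<3$, or that $E$ is stable of slope $3$ and isomorphic to neither $T$ nor $M_K\otimes H$. Then $\Hom(U,E)\otimes H^0(U)\to H^0(E)$ is injective.
\end{lem}

\begin{proof}
The image of $C$ under $|H|$ is not a conic, so $S^2H^0(H)=H^0(H^2)$. Looking at fibres, we see that $H^0(H)\otimes M_H\to M_{H^2}$ is surjective with kernel $\bigwedge^2M_H=H^*$. Since $M_H\otimes H\simeq U$, this gives
$$0\to\cO\to U^{\oplus3}\to R\to0,\qquad R:=M_{H^2}\otimes H.$$
As $H^2\simeq K(\Delta)$, there is also a sequence $0\to M_K\to M_{H^2}\to\cO(-\Delta)\to0$. So $R$ is semistable of slope $3$ with stable factors $M_K\otimes H$ and $T$. In particular $U$ is not a direct summand of $R$, so the three sections defining $\cO\to U^{\oplus3}$ form a basis of $H^0(U)$. The kernel in question is therefore $\Hom(R,E)$, which is zero.
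\end{proof}

\begin{lem}\label{lUd}
Let $\mx(E)<3$ and $V\subset H^0(E)$. The kernel of
$$V\otimes H^0(U^\dagger)\to H^0(E\otimes U^\dagger)$$
is isomorphic to $\{g\in\Hom(U,E)\mid g(H^0(U))\subset V\}$. Its dimension is at most $\frac13\dim V$.
\end{lem}

\begin{proof}
Since $\Hom(T,U)=0$ and $h^0(U^\dagger)=6$, we have $H^0(U^\dagger)=H^0(U)\otimes H^0(T)$. Factoring the evaluation map of $U^\dagger$ through $H^0(U)\otimes T$, we obtain, for $G=D(U^\dagger)$,
$$0\to\cO(\Delta)\to G\to T^{\oplus3}\to0.$$
As $h^0(U)h^0(U^\dagger)=18>17=h^0(U\otimes U^\dagger)$, there is a non-zero map $\psi:G\to U$. It is non-zero on $\cO(\Delta)$ because $\Hom(T,U)=0$. By stability, it embeds $\cO(\Delta)$ as a subbundle of $U$, with quotient $T$. The induced map $T^{\oplus3}\to T$ is non-zero, since $G$ is generated and $\cO(\Delta)$ is not. So $\psi$ is surjective with kernel $T^{\oplus2}$, and $\Hom(G,E)=\Hom(U,E)$.

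The image of $H^0(U^\dagger)^*\to H^0(G)\to H^0(U)$ generates $U$, so it is all of $H^0(U)$. This gives the description of the kernel, and Lemma \ref{lU} gives the bound.
\end{proof}

\begin{prop}\label{upper}
Let $E\not\simeq U,T$ be stable of slope $\mu$. Then $\lambda(E)$ is bounded above as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
2<\mu<\frac52&\mu=\frac52&\frac52<\mu<3&\mu=3&3<\mu\le4\\ \hline
\frac{4\mu+8}{13}&\frac43&\frac{6\mu+9}{17}&\frac32&\frac{2\mu+2}5
\end{array}$$
\end{prop}

\begin{proof}
Write $(n,d,k)=(n_E,d_E,h^0(E))$.

Suppose $2<\mu<\frac52$. By Propositions \ref{small} and \ref{known}(i) and duality,
\begin{equation}\label{134}
\lambda<\tfrac{13}4\ \text{ for all stable bundles of slope}<6.
\end{equation}
So Lemma \ref{tensor}(ii) applies to $F=D(K)^\dagger$, which is stable of rank $4$ and slope $6$ with $h^0=13$. The bundle $D(F)$ has rank $9$ and slope $\frac83$. A stable quotient $I$ of $D(F)$ of slope $<\frac52$ would have $\lambda(I)>\frac{13}9$, and $\lambda(I)<\frac32$ by the same two propositions. This is impossible with $n_I\le8$. Hence $\Hom(D(F),E)=0$. Since also $\Hom(E,D(K))=0$, we get $13k\le h^0(E\otimes F)=8n+4d$.

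If $\frac52\le\mu<3$, then $\Hom(E,U)=0$, and Lemma \ref{lUd} gives
\begin{equation}\label{six}
6k-\hom(U,E)\le3n+2d.
\end{equation}
Here $\hom(U,E)\le\frac k3$, and $\hom(U,E)=0$ if $\mu=\frac52$.

Suppose $\mu=3$. If $E\simeq M_K\otimes H$, then $2k\le h^0(E\otimes T)=13$, so $k\le6$. Otherwise, multiplication by $H^0(H)$ and Lemma \ref{lU} give $3k-\frac k3\le h^0(E\otimes H)=4n$.

Finally, suppose $3<\mu\le4$. Then $h^0(E\otimes H)=n+d$. Let $\rho$ be the rank of the subsheaf generated by these sections. Its stable factors have slope $\le9$, hence $\lambda\le5$ by Clifford's theorem and Riemann-Roch. So $n+d\le5\rho$. For general $x$ we have $\Hom(H(-x),E)=0$, and therefore
$$2k\le h^0(E\otimes H(-x))=n+d-\rho\le\tfrac45(n+d).\qedhere$$
\end{proof}

Together with Proposition \ref{small}, this shows that
\begin{equation}\label{Lam}
\Lambda(E)\le\tfrac{18}{13},\ \tfrac32,\ \tfrac{27}{17},\ 2\quad\text{if}\quad\mx(E)<\tfrac52,\ \le\tfrac{11}4,\ <3,\ \le4
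\end{equation}
respectively. We turn to existence, starting with the slopes for which trivial $W$ suffices.

\begin{lem}\label{blocks52}
Each of $B(2,5,2)$, $B(4,10,5)$ and $B(6,15,8)$ contains a bundle other than $U$.
\end{lem}

\begin{proof}
For the first, take $E(x)$ with $E\in B(2,3,2)$, and note that $h^0(U(-x))=1$. For the others, define $E$ by $0\to F^*\to V^*\otimes\cO\to E\to0$, where
\begin{enumerate}
\item[(a)] $F$ is a general line bundle of degree $10$ and $V$ is a general hyperplane in $H^0(F)$; or
\item[(b)] $0\to L\to F\to K\to0$ is a general extension, with $L$ a general line bundle of degree $7$, and $V=H^0(F)$.
\end{enumerate}
In both cases $V$ generates $F$, $H^0(E^*)=0$, and $E$ has the required rank, degree and sections.

Suppose that $I$ is a stable proper quotient of $E$ with $\mu(I)\le\frac52$. It is non-trivial and generated by the image $V'$ of $V^*$, so $\dim V'>n_I$. Either $I\simeq U$ or $\lambda(I)\le\frac{18}{13}$. As $n_I\le5$, we get $\dim V'=n_I+1$, and $n_I\ge3$ unless $I\simeq U$. Passing to kernels and dualizing, we obtain a map $\det I\to F$ which sends $V'^*\subset H^0(\det I)$ injectively to $V$.

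In case (a), $I\simeq U$ is impossible, since $h^0(F\otimes H^*)=1$ and $V$ is general. So $n_I=3$, $d_I\le7$ and $h^0(\det I)\ge4$, whence $\det I\simeq K(-x)$. But the bundles $K(-x+x_1+x_2+x_3)$ depend on only four parameters.

In case (b), $\Hom(\det I,L)=0$, because $\Hom(H,L)=0$ and $h^0(L)=3$. So the extension splits over a subsheaf of $K$ isomorphic to $H$ or to some $K(-x)$. Each map $H\to K$ kills a $3$-dimensional subspace of $H^1(L\otimes K^*)\simeq\CC^5$, and these maps form a pencil. Each $K(-x)\to K$ kills at most a line. A general class avoids all these subspaces.
\end{proof}

\begin{prop}\label{exA}
$B(n,d,k)\ne\emptyset$ in cases {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Theorem \ref{thmT}.
\end{prop}

\begin{proof}
Leave aside the types of $U$ and $T$. We claim that there is a semistable bundle of rank $n$ and degree $d$ with $h^0\ge k$ and no stable factor $U$ or $T$. In (ii), take a direct sum of bundles from Lemma \ref{blocks52}, all but at most one of rank $6$. In (iv), take a direct sum of bundles in $B(2,6,3)$ and at most one line bundle of degree $3$ with $h^0=1$. In (i), such a bundle exists on every curve of Clifford index $2$ by Theorem \ref{thmC}, whose proof is independent of this section. As $C$ is a specialization of such curves, the claim follows from semistable reduction for bundles and semicontinuity.

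Now take a generic pair $\cO^{\oplus k}\to E$ with $E$ semistable and without factors $U,T$. If $E$ is not stable, Lemma \ref{induce} gives a filtration of length $2$ with $E_1,E_2$ semistable of slope $\mu$. For $\mu\le\frac52$, we have $\Lambda(E_j)\le\frac{18}{13}$ and $\Lambda(E_i^\dagger)<\frac{13}4$. For $\mu=3$, Proposition \ref{upper} and duality give $\Lambda(E_j)\le\frac{27}{17}$ and $\Lambda(E_i^\dagger)\le\frac{13}5$. Since $\frac5{13}\cdot\frac94<1$ and $\frac{10}{17}\cdot\frac85<1$, the filtration is unobstructed by Lemma \ref{tensor}(i).

Let $b$ be the bound of Proposition \ref{upper}. By \eqref{euler},
$$\frac{\chi(\ph_1,\ph_2)}{n_1n_2}\le b(b+4-\mu)-4,$$
with equality only if $k=bn$. The right hand side is $-\frac4{169}(3\mu-7)^2$, $-\frac29$ or $-\frac14$ in the three cases. This contradicts \eqref{key} unless $(n,d,k)=(3t,7t,4t)$ with $t\ge2$.
\end{proof}

For the other two ranges, put $P=U$ if $\frac52<\mu<3$ and $P=T$ if $3<\mu\le4$. A \emph{$P$-pair} is a pair with $W=P^{\oplus u}\oplus\cO^{\oplus w}$ and $0\le w<h^0(P)$. Thus $k=h^0(W)$ determines $u$ and $w$. Put
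$$\eps(\ph)=\chi(E\otimes P^\dagger)-h^0(W\otimes P^\dagger)=
\begin{cases}3n+2d-17u-6w&(P=U),\\ n+d-5u-3w&(P=T).\end{cases}$$
Since $17u+6w=\lceil\frac{17k}3\rceil$ for $P=U$ and $5u+3w=\lceil\frac{5k}2\rceil$ for $P=T$, the inequality $\eps\ge0$ is the one in (iii) or (v) of Theorem \ref{thmT}. It holds whenever
\begin{equation}\label{good}
\Hom(E,P)=0\quad\text{and}\quad\mx(N)\le-6,
\end{equation}
for then $H^1(E\otimes P^\dagger)=0=H^0(N\otimes P^\dagger)$.

\begin{lem}\label{kernel}
A $T$-pair with $\mx(E)\le4$ has $N=0$. A $U$-pair with $\mx(E)<3$ has $\mx(N)\le-6$.
\end{lem}

\begin{proof}
For $P=T$, the image of $\ph$ has rank $\ge u+\frac w2$ by \eqref{Lam}, hence rank $u+w$.

Let $P=U$. By Lemma \ref{lUd}, the image of $H^0(W\otimes U^\dagger)$ in $H^0(E\otimes U^\dagger)$ has dimension at least $\lceil\frac{17k}3\rceil=h^0(W\otimes U^\dagger)$. So $H^0(N\otimes U^\dagger)=0$. If $N_0\subset N$ has rank $l>0$ and degree $-\delta$, it follows that $\Ext^1(N_0,U)=0$ and $\hom(N_0,U)=2\delta-3l$.

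Let $W_0\simeq U^{\oplus u_0}\oplus\cO^{\oplus w_0}$ be a minimal direct summand of $W$ containing $N_0$; note that $w_0\le2$. The kernel of a non-zero map $W_0\to U$ is a proper direct summand. Indeed, either the map is a split surjection, or it factors through $\cO^{\oplus w_0}$, and two linearly independent sections of $U$ are generically independent by stability. Hence $\Hom(W_0,U)$ injects into $\Hom(N_0,U)$, and
$$u_0+3w_0\le2\delta-3l.$$
On the other hand, \eqref{Lam} applied to $\ph(W_0)$ gives $17(3u_0+w_0)\le27(2u_0+w_0-l)$, that is, $9l\le u_0+3w_0+\frac{w_0}3$. As $w_0\le2$, we get $9l\le u_0+3w_0$. So $\delta\ge6l$.
\end{proof}

\begin{lem}\label{start}
For $(n,d,k)$ in the range of $P$ with $\eps\ge0$, there is a $P$-pair of type $(n,d,k)$ satisfying \eqref{good} and $\mn(E)\ge\mu(P)$.
\end{lem}

\begin{proof}
Suppose first that $n_W\le n$. This always holds for $P=T$, since $5u+3w\le5n$. Put $n'=n-un_P\ge w$ and $d'=d-ud_P>n'\mu(P)$. If $n'=0$, let $X$ be a torsion sheaf of length $d'$. Otherwise, let $X$ have rank $n'$ and degree $d'$ and be the twist by an effective divisor of a semistable bundle $X_0$ with $1\le\mu(X_0)<2$ and $h^0(X_0)\ge n'$ (Proposition \ref{small}). Line subbundles of $X_0$ have $h^0\le1$ and $w\le2$, so there is an injection $\cO^{\oplus w}\to X$.

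The kernel of $\Ext^1(X,P)\to\Ext^1(\cO^{\oplus w},P)$ has dimension at least $\eps+u$. Any $u$ independent classes in it define an extension
$$0\to P^{\oplus u}\to E\to X\to0$$
with $\Hom(E,P)=0$, to which $\cO^{\oplus w}$ lifts. This gives the required pair, with $N=0$.

Now let $P=U$ and $l:=2u+w-n>0$. Put $\delta=d-5u$. The inequalities $d\le3n$ and $\eps\ge0$ read
$$\delta+3l\le u+3w\le2\delta-3l.$$
So $\delta\ge6l$ and $u+3w\ge9l$. Write $(u,w,\delta)$ as the sum of $l-1$ copies of $(9,0,6)$ and one further triple. Each of these $l$ triples satisfies $\delta\ge6$ and $9\le u+3w\le2\delta-3$. We construct a pair for each and take the direct sum.

Choose a generated line bundle $L$ of degree $\delta$ and $w$ independent sections, which generate $L$ if $w=2$. The induced map $H^0(U)^{\oplus w}\to H^0(L\otimes U)$ is injective, because $\Hom(L,U)=0$. As $h^0(L\otimes U)\ge2\delta-3$, we can complete these sections to a map $L^*\to W$ for which $\Hom(W,U)\to H^0(L\otimes U)$ is injective. Then $W\to E:=W/L^*$ satisfies \eqref{good}. The cokernel of $U^{\oplus u}\to E$ is zero, a torsion sheaf or $L$, so $\mn(E)\ge\frac52$.
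\end{proof}

\begin{prop}\label{exB}
Let $\frac52<\mu<3$ or $3<\mu\le4$, and $\eps\ge0$. Then $B(n,d,k)\ne\emptyset$, except possibly for $(4t,11t,6t)$ and $(t,4t,2t)$ with $t\ge2$.
\end{prop}

\begin{proof}
Take a generic pair with the properties in Lemma \ref{start}. If $E$ is not a stable bundle, there is a sequence $0\to E_1\to E\to E_2\to0$ of non-zero sheaves with $\mn(E_1)\ge\mu\ge\mx(E_2)$. Lemma \ref{induce} applies, by Lemma \ref{lU} if $P=U$ and because $\Hom(T^2,E_2)=0$ if $P=T$. We obtain $P$-pairs $\ph_1,\ph_2$.

Both satisfy \eqref{good}. For $\ph_1$, use $\mn(E_1)>\mu(P)$ and $N_1\subset N$; for $\ph_2$, use $\Hom(E,P)=0$ and Lemma \ref{kernel}. Hence $\eps(\ph_i)\ge0$. Moreover $\mx(N_j\otimes K)\le2<\mn(E_i)$, so the filtration is unobstructed.

Put $\sigma=\mu(E_2)\in[\mu(P),4]$ and $e=d_1-n_1\sigma\ge0$. Then
$$\frac{\chi(\ph_1,\ph_2)}{n_2}=-e-4n_1+u_1\frac{u_2-\chi(P,E_2)}{n_2}+w_1\frac{k_2-\chi(E_2)}{n_2}.$$
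For $P=U$, the inequality $\eps(\ph_2)\ge0$ bounds the two fractions on the right by $\frac{32}{17}(7-\sigma)$ and $\frac{11}{17}(7-\sigma)$. The second bound is less than $\frac6{17}$ times the first, and $17u_1+6w_1\le3n_1+2d_1$. Hence
\begin{align*}
\frac{\chi(\ph_1,\ph_2)}{n_2}&\le-e-4n_1+\tfrac{32}{289}(7-\sigma)(3n_1+2d_1)\\
&=-\tfrac1{289}\big((64\sigma-159)e+4(4\sigma-11)^2n_1\big).
\end{align*}
For $P=T$, the bounds are $\frac45(9-\sigma)$ and $\frac15(22-3\sigma)$. The second is less than $\frac35$ times the first, and $5u_1+3w_1\le n_1+d_1$. Hence
\begin{align*}
\frac{\chi(\ph_1,\ph_2)}{n_2}&\le-e-4n_1+\tfrac4{25}(9-\sigma)(n_1+d_1)\\
&=-\tfrac1{25}\big((4\sigma-11)e+4(\sigma-4)^2n_1\big).
\end{align*}
In both cases the coefficient of $e$ in the bracket is at least $1$. So \eqref{key} forces $e=0$, then $\mu=\sigma=\frac{11}4$ or $4$, and equality in all the estimates. This means that $w_i=0$ and $\eps(\ph_i)=0$ for $i=1,2$, which gives the excluded types.
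\end{proof}

\begin{prop}\label{ex114}
$B(4t,11t,6t)=\emptyset$ for $t\ge2$.
\end{prop}

\begin{proof}
Let $E$ be such a bundle. By \eqref{six} and Lemma \ref{lU}, there is a pair $U^{\oplus2t}\to E$. Its image has rank $4t$ by \eqref{Lam}, so it is injective with cokernel of length $t$. Thus $E$ contains an extension of some $\CC_x$ by $U^{\oplus2t}$. Since $\dim\Ext^1(\CC_x,U)=2$, this contains an extension of $\CC_x$ by $U^{\oplus2}$. The latter has rank $4$ and degree $11$, contradicting stability.
\end{proof}

\begin{prop}\label{ex4}
For $n\ge2$, $B(n,4n,2n)\ne\emptyset$ if and only if $n$ is even.
\end{prop}

\begin{proof}
Let $E\in B(n,4n,2n)$ and $t=\hom(T,E)$. If $E$ were not generated, it would have a subsheaf of colength $1$ with $\lambda=2$. By Proposition \ref{upper}, all stable factors of this subsheaf would be $T$, giving $4n-1=3n$. So $E$ is generated, and $M_E\otimes H$ has rank $n$ and degree $n$.

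We have $h^0(M_E\otimes H)\ge6n-h^0(E\otimes H)=n$. For $x\notin\Delta$, we have $h^0(M_E\otimes H(-x))=\hom(H(-x),E)=0$. So $M_E\otimes H$ has exactly $n$ sections and they are generically independent. Those vanishing on $\Delta$ form the space $H^0(M_E\otimes T)$, of dimension $t$. This gives an injection
\begin{equation}\label{inj}
\cO(\Delta)^{\oplus t}\oplus\cO^{\oplus(n-t)}\to M_E\otimes H.
\end{equation}
Hence $2t\le n$, and likewise $2\hom(T,E^\dagger)\le n$. But
$$4n-t\le h^0(E\otimes T)=3n+\hom(T,E^\dagger).$$
It follows that $n=2t$. Moreover \eqref{inj} is an isomorphism, so $M_E\simeq(T^*\oplus H^*)^{\oplus t}$. There exist pairs $W=(T\oplus\cO^{\oplus2})^{\oplus t}\to E$, and the kernel of any of them is $M_E/M_W\simeq(H^*)^{\oplus t}$.

Conversely, let $n=2t$. Starting from a direct sum of bundles in $B(2,8,4)$, choose a generic pair $(T\oplus\cO^{\oplus2})^{\oplus t}\to E$ with $E$ semistable and without stable factors of rank $1$. Apply Lemma \ref{induce} to a Jordan-H\"older filtration. The inequalities $2u_i+w_i\le h^0(E_i)\le2n_i$ are equalities, as one sees by summing. So $n_i=2t_i$ and $u_i\le t_i$, and summing again gives $u_i=t_i$. Thus $N_j\otimes K\simeq T^{\oplus t_j}$ and the filtration is unobstructed. Since $\chi(\ph_i,\ph_j)=(-16+6+9)t_it_j<0$, it has length $1$.
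\end{proof}

\begin{theorem}\label{thmT}
Let $C$ be a trigonal curve of genus $5$ and $2<\mu\le4$. Then $B(n,d,k)\ne\emptyset$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $2<\mu<\frac52$, $13k\le8n+4d$ and $(n,d,k)\ne(3t,7t,4t)$ for $t\ge2$;
\item[(ii)] $\mu=\frac52$, and $3k\le4n$ or $(n,d,k)=(2,5,3)$;
\item[(iii)] $\frac52<\mu<3$, $17k\le9n+6d$ and $(n,d,k)\ne(4t,11t,6t)$ for $t\ge2$;
\item[(iv)] $\mu=3$, and $2k\le3n$ or $(n,d,k)=(1,3,2)$;
\item[(v)] $3<\mu\le4$, $5k\le2n+2d$ and $(n,d,k)\ne(t,4t,2t)$ for odd $t\ge3$.
\end{enumerate}
The criterion for $\widetilde B(n,d,k)\ne\emptyset$ is obtained by dropping the exclusions in {\rm(i)}, {\rm(iii)}, {\rm(v)} and using the inequalities $2k\le3n$ in {\rm(ii)} and $k\le2n$ in {\rm(iv)}.
\end{theorem}

\begin{proof}
Necessity follows from Propositions \ref{upper}, \ref{known}(ii), \ref{ex114} and \ref{ex4}, and sufficiency from Propositions \ref{exA}, \ref{exB} and \ref{ex4}. The semistable bounds follow by passing to stable factors. The additional semistable types are realized by direct sums of copies of $U$, of $T$, or of a bundle in $B(3,7,4)$, $B(4,11,6)$ or $B(1,4,2)$.
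\end{proof}

\section{Curves of Clifford index 2}\label{cliff}

Let $C$ now have Clifford index $2$. Besides $\nu_m$, $c_m$ and $z_m$, we use
$$f(\mu)=1+\tfrac{\mu^2}{16},\qquad\eps_m(n,d,k)=m^2d+4mn-c_mk,\qquad\eta_m=4-\tfrac{8m}{2m^2-1}.$$
The rank and degree of $z_m$ are coprime, its slope is $\zeta_m=\frac12(\nu_m+\nu_{m+1})$, and $\eps_m(z_m)=0$. For $m\ge2$, we have $\nu_{m-1}<\eta_m<\nu_m$ and
\begin{equation}\label{lines}
c_{m-1}\eps_m-c_m\eps_{m-1}=(2m^2-1)(d-\eta_mn).
\end{equation}

\begin{prop}\label{parabola}
Every stable bundle $E$ of slope $\mu\ge0$ has $\lambda(E)\le f(\mu)$. Consequently \eqref{mult} is injective if $\mx(E)\le\alpha$ and $\mx(F)\le\alpha'$, where $\alpha,\alpha'\ge0$ and $\alpha\alpha'<16$.
\end{prop}

\begin{proof}
Take a counterexample of least rank, and of least degree for that rank. By Riemann-Roch, $\mu\le8$. Since $f(8-\mu)=f(\mu)+4-\mu$, the bundle $E^\dagger$ is also a counterexample, so $\mu\le4$. Propositions \ref{small} and \ref{known}(iii) now give $1<\lambda(E)<2$. By minimality, Lemma \ref{tensor}(ii) applies to $E$. The bundle $D(E)$ has rank $<n_E$ and slope $\mu'=\mu/(\lambda(E)-1)$. A stable quotient $I$ of $D(E)$ of least slope satisfies
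$$\lambda(I)\ge1+\frac1{\lambda(E)-1}>f(\mu')\ge f(\mu(I)),$$
contradicting minimality. The last assertion follows from Lemma \ref{tensor}(i).
\end{proof}

\begin{prop}\label{Pm}
The rules $P_1=\cO$ and $P_{m+1}=D(P_m^\dagger)$ define stable bundles $P_m$ of rank $m^2$ and slope $\nu_m$, with $h^0(P_m)=c_{m-1}$ and $h^0(P_m^\dagger)=c_m$. If $\Hom(E,P_m)=0=\Hom(P_{m+1},E)$, then $\eps_m(n_E,d_E,h^0(E))\ge0$. This applies to every stable $E\not\simeq P_{m+1}$ with $\nu_m<\mu(E)\le\nu_{m+1}$.
\end{prop}

\begin{proof}
Given $P_m$, we have $\lambda(P_m^\dagger)=f(\mu(P_m^\dagger))$, so Lemma \ref{tensor}(ii) applies to $P_m^\dagger$. Thus $P_{m+1}$ is defined, of rank $(m+1)^2$ and slope $\nu_{m+1}$, and its proper quotient bundles have $\lambda>c_m/(m+1)^2=f(\nu_{m+1})$. It has at least $c_m$ sections. By Proposition \ref{parabola}, it is stable and has exactly $c_m$. Finally, the hypotheses on $E$ give $c_mh^0(E)\le h^0(E\otimes P_m^\dagger)=m^2d_E+4mn_E$.
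\end{proof}

\begin{prop}\label{tz}
$B(tz_m)=\emptyset$ for $t\ge2$ and $m\ge1$.
\end{prop}

\begin{proof}
For $m=1$, see Proposition \ref{small}. Let $m\ge2$ and $E\in B(tz_m)$, so that $\lambda(E)=\frac{2m}{m+1}$. Note that $f(\nu_m)<\frac{2m}{m+1}$ and $f(8-\nu_m)<\frac{2m}{m-1}$. By Propositions \ref{parabola} and \ref{Pm} and duality, stable bundles of slope $<\zeta_m$ therefore have $\lambda<\frac{2m}{m+1}$, and those of slope $\le8-\zeta_{m-1}$ have $\lambda\le\frac{2m}{m-1}$. By the first fact, Lemma \ref{tensor}(ii) applies to $E$. By the second, $D(E)$, which has slope $8-\zeta_{m-1}$, is stable. So $D(E)^\dagger\in B(tz_{m-1})$, and we conclude by induction.
\end{proof}

For the rest of this section, all pairs have trivial $W$.

\begin{lem}\label{num}
Let $\eps_m(\ph_1),\eps_m(\ph_2)\ge0$, $\mu(E_1)\ge\mu(E_2)$ and $\mu(E_2)\le4$. Suppose that either $\mu(E_2)\ge\nu_m$, or $\mu(E_2)\ge\eta_m$ and $\mu(E_1)\le\nu_{2m}$. Then $\chi(\ph_1,\ph_2)\le0$, with equality only if both types are multiples of $z_m$.
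\end{lem}

\begin{proof}
Put $\omega=\frac2{m(m+1)}$ and $\mu(E_i)=\zeta_m+\omega s_i$. Substituting the upper bounds for $k_1,k_2$ in \eqref{euler} gives
$$\chi(\ph_1,\ph_2)\le-\frac{n_1n_2}{c_m^2}\big((s_1-s_2)(4+\omega+4s_2)+4s_2^2\big),$$
where $n_1(s_1-s_2)$ means $d_1/\omega$ if $n_1=0$. The first hypothesis says that $s_2\ge-1$, and the result is then clear. Otherwise $-\frac{c_m}{2m^2-1}\le s_2<-1$ and $s_2\le s_1\le m$. The bracket is linear in $s_1$ and positive at $s_1=s_2$. It is positive at $s_1=m$ because
$$\frac1m+\frac1{|s_2|}>\frac{2m+1}{c_m}+\frac{2m^2-1}{c_m}=\frac4{4+\omega}.\qedhere$$
\end{proof}

Call a pair \emph{$m$-good} if
$$\Hom(E,P_m)=0,\qquad\Hom(P_m,N\otimes K)=0,\qquad\mx(N\otimes K)<4.$$
These conditions are open and preserved by direct sums. The first two say that $H^1(E\otimes P_m^\dagger)=0=H^0(N\otimes P_m^\dagger)$, so they imply $\eps_m\ge0$.

\begin{prop}\label{smooth}
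Let $\ph$ be a generic $m$-good pair with $\nu_m<\mu(E)<4$, whose type is not of the form $tz_l$ with $t\ge2$. Suppose that either $\mn(E)>\nu_m$, or $m\ge2$ and $\eta_m\le\mn(E)\le\mx(E)\le\nu_{2m}$. Then $E$ is a stable bundle.
\end{prop}

\begin{proof}
Filter $E$ as follows, omitting zero terms. First comes the part of the Harder-Narasimhan filtration with slopes $\ge4$, including the torsion. Then come the stable factors with slopes in $(\nu_m,4)$, in non-increasing order of slope. Last comes the quotient with slopes $\le\nu_m$. We must show that the length is $1$.

The induced filtration of $\ph$ is unobstructed. If $E_j$ is the part with slopes $\ge4$, this follows from $\mx(N\otimes K)<4$. For the other $E_j$, apply Proposition \ref{parabola} to $E_j$ and $(E_i/\text{torsion})^\dagger$. Take $(\alpha,\alpha')=(\mu(E_j),8-\mu(E_j))$ if $E_j$ is one of the stable factors, and $(\alpha,\alpha')=(\nu_m,8-\eta_m)$ if it is the last part; note that $\nu_m(8-\nu_{m-1})=16$.

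For $j\ge2$, the subpair $\ph_{<j}$ has $\mn>\nu_m$, so it is $m$-good. We claim that $\chi(\ph_{<j},\ph_j)\le0$, with equality only if both types are multiples of the same $z_l$. If $E_j$ is the part with slopes $\le\nu_m$, then $\eps_m(\ph_j)\ge0$ by Proposition \ref{Pm}, and Lemma \ref{num} applies.

Otherwise $E_j$ is stable with $\nu_l<\mu(E_j)\le\nu_{l+1}$ for some $l\ge m$, and \eqref{lines} gives $\eps_l(\ph_{<j})\ge0$. If $\eps_l(\ph_j)\ge0$, Lemma \ref{num} applies again. If not, then $E_j\simeq P_{l+1}$, and $k_j=c_l$ because $\eps_l=-1$ for this value of $k_j$. Now \eqref{euler} and \eqref{lines} give $\chi(\ph_{<j},\ph_j)=-\eps_{l+1}(\ph_{<j})<0$. This proves the claim.

By \eqref{key}, equality holds for all $j\ge2$. For the last $j$, this contradicts the hypothesis on the type.
\end{proof}

\begin{lem}\label{blocks}
For every $m\ge1$, there are $m$-good pairs, with $E$ stable of slope in $(\nu_m,4)$, of each of the types
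$$z_m,\qquad a_m=(m,4m-2,2m-1),\qquad b_{m,i}=(2m+1,8m,4m)+iz_m,$$
where $0\le i\le4$. Those of type $b_{m,i}$ can be chosen $(m+1)$-good as well.
\end{lem}

\begin{proof}
The linear map $\Phi(n,d,k)=(k-d+3n,\,8n-d,\,k-d+4n)$ sends each of these types to the corresponding one for $m+1$. It preserves $r=2k-d$ and $\theta=d^2-16n(k-n)$. So $(r,\theta)$ equals $(1,1)$, $(0,4)$ and $(i,16+i^2)$ respectively. In particular $\theta<16n$. Since $tz_l$ has $(r,\theta)=(t,t^2)$, no type is $tz_l$ with $t\ge2$. By Propositions \ref{generic} and \ref{smooth}, it suffices at each stage to find pairs with $\mn(E)>\nu_m$ in place of stability.

For $m=1$, take $\cO\to\cO(x)$, $\cO\to\cO(x+y)$ and $H^0(L)^*\otimes\cO\to D(L)$, with $L$ a general line bundle of degree $8+i$. In the last case, $N\otimes K=L^\dagger$ has degree $\le0$ and no sections, $D(L)$ is generated with no trivial quotient, and $\Hom(D(L),P_2)=H^0(L\otimes K^*)=0$. So all the conditions hold.

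Suppose that $\cO^{\oplus k}\to F$ has one of the types for $m$, with $F$ stable of rank $n$, and is $l$-good. We have
$$nf(\mu(F))-k=\frac\theta{16n}<1.$$
By Proposition \ref{parabola}, $h^0(F)=k$, so $\Hom(P_{l+1},F)=H^0(M_F\otimes P_l^\dagger)=0$. Also $h^0(F^\dagger)>(n-1)f(\mu(F^\dagger))$, so $F^\dagger$ is generically generated. Dualizing its evaluation map gives
$$0\to F\otimes K^*\to H^0(F^\dagger)^*\otimes\cO\to E\to0,$$
and hence a pair of the corresponding type for $m+1$, with $N\otimes K=F$.

For any bundle $I$, $\Hom(E,I)$ is the kernel of the multiplication map of $I$ and $F^\dagger$. By Proposition \ref{parabola}, it vanishes if $\mx(I)\le\nu_{m+1}$, so $\mn(E)>\nu_{m+1}$. For $I=P_{l+1}$, we have $M_I=P_l\otimes K^*$, so the kernel is $\Hom(F,P_l)=0$. Thus the new pair is $(l+1)$-good.
\end{proof}

\begin{prop}\label{exC}
Let $l\ge2$, $\nu_l<\frac dn\le\nu_{l+1}$ and $\eps_l(n,d,k)\ge0$. If $(n,d,k)\ne tz_l$ for $t\ge2$, then $B(n,d,k)\ne\emptyset$.
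\end{prop}

\begin{proof}
Since $\eps_l(n,d,n)>0$, we can assume $k\ge n$. Put $d_0=\min\{d,2k\}$ and $v=(n,d_0,k)$. If $2k<d$, then $(2l+2)k<4ln$, so $\eps_l(v)=4ln-(2l+1)k>0$. In all cases, therefore, the least $m\ge1$ with $\eps_m(v)\ge0$ satisfies $m\le l$.

Use the coordinates $(A,A',r)=(-\eps_{m-1},\eps_m,r)$ on types, where $\eps_0=-k$. Since $\eps_{m+1}\circ\Phi=\eps_m$, they take the values
$$z_m:(1,0,1),\quad a_m:(1,1,0),\quad b_{m,0}:(4,0,0),\quad b_{m-1,i}:(0,4-i,i).$$
The coordinates of $v$ are non-negative, and
$$A'+r-A=2m(m-1)d_0+4(2m-1)n-4m^2k$$
is divisible by $4$. If this number is $\le0$, as it is when $m=1$, then $v$ is a sum of copies of $z_m$, $a_m$ and $b_{m,0}$. If it is positive, subtract from $v$ a total of $A$ copies of $z_m$ and $a_m$, keeping the coordinates non-negative. What remains is a sum of types $b_{m-1,i}$.

Take the corresponding direct sum of pairs from Lemma \ref{blocks}, and add to $E$ a torsion sheaf of length $d-d_0$. The result is $m$-good of type $(n,d,k)$. The slopes of $b_{m-1,0},\dots,b_{m-1,4}$ decrease from $\nu_{2m-1}$ to $\eta_m$. If no $b_{m-1,i}$ with $i>0$ occurs, then $\mn(E)>\nu_m$. If one occurs, then $r>0$, so $d=d_0$ and all slopes lie in $[\eta_m,\nu_{2m}]$. Now apply Propositions \ref{generic} and \ref{smooth}.
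\end{proof}

It remains to treat slope $4$. For a general curve, the case $k<2n$ is due to Teixidor i Bigas \cite{te}.

\begin{prop}\label{slope4}
$B(n,4n,2n-1)\ne\emptyset$ for all $n$, and $B(n,4n,2n)\ne\emptyset$ if and only if $n\le2$.
\end{prop}

\begin{proof}
Let $S\in B(n,4n,2n)$. Its proper subsheaves have $\lambda<2$. By Lemma \ref{tensor}(ii), $S$ is generated and $D(S)\in B(n,4n,2n)$. The same holds for $S^\dagger$.

Choose pairwise non-isomorphic $Q_1,\dots,Q_n\in B(1,4,2)$ and points $x\ne y$. Let $F$ be the kernel of a map $\bigoplus Q_i\to\CC_x$ which is non-zero on every $Q_i$. Then $\mx(F)<4$ and $h^0(F)=2n-1$. Let $E$ be an extension of $\CC_y$ by $F$ whose class has non-zero image in every $\Ext^1(\CC_y,Q_i)$. Then $E$ is semistable and no projection $F\to Q_i$ extends to $E$.

Suppose that $S=E/E'$ is a stable proper quotient of slope $4$. As $h^0(F\cap E')<2n_{E'}$, we have $\lambda(S)=2$. So $S^\dagger$ is generated, which means that $\Ext^1(\CC_x,S)\to H^1(S)$ is injective. The class of $\bigoplus Q_i$ in $\Ext^1(\CC_x,F)$ maps to zero in $H^1(F)$, hence to zero in $\Ext^1(\CC_x,S)$. Thus $F\to S$ extends to $\bigoplus Q_i$ and is one of the projections, a contradiction. So $E\in B(n,4n,2n-1)$.

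The canonical curve is a smooth complete intersection of quadrics $q_1,q_2,q_3$. By Bertini's theorem, it lies on a smooth quadric, which we view as the Lagrangian Grassmannian of a symplectic $4$-space $V$. The tautological quotient restricts to a rank $2$ bundle $S$ on $C$ with determinant $K$, generated by $V$. The kernel of $\bigwedge^2V\to H^0(K)$ is spanned by an indecomposable vector. So no two independent elements of $V$ generate a subsheaf of rank $\le1$. Hence $h^0(S)\ge4$, and every quotient line bundle has $h^0\ge3$ and so degree $>4$. Thus $S\in B(2,8,4)$.

Finally, let $E_0\in B(n,4n,2n)$; we use Eisenbud's operators \cite{e} to show that $n\le2$. Put $E_{i+1}=M_{E_i}\otimes K\in B(n,4n,2n)$ and $V_i=H^0(E_i)$. The inclusion $V_{i+1}\subset V_i\otimes H^0(K)$ is a matrix of linear forms $\alpha_i$, whose cokernel on $C$ is $E_i$. Since $\alpha_i\alpha_{i+1}$ vanishes on $C$,
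$$\alpha_i\alpha_{i+1}=\sum_{l=1}^3q_l\,\tau_{l,i}\quad\text{with}\quad\tau_{l,i}\in\Hom(V_{i+2},V_i).$$
The $q_l$ have no linear syzygies, so $\alpha_i\tau_{l,i+1}=\tau_{l,i}\alpha_{i+2}$. If all $\tau_{l,0}$ were zero, then all $\tau_{l,i}$ would be zero, and $V_6$ would embed in $V_0\otimes\bigwedge^6H^0(K)=0$. So some $\tau_{l,0}$ is non-zero. Each $\tau_{l,0}$ is induced by a map $E_2\to E_0$, so by stability they are multiples of one isomorphism.

Identifying $V_2$ with $V_0$, we get $\alpha_0\alpha_1=q\cdot\mathrm{id}$, and hence $\alpha_1\alpha_0=q\cdot\mathrm{id}$, for a quadric $q\ne0$. Thus $V_0\oplus V_1$ is a $\mathbb Z/2$-graded module over the Clifford algebra of $q$. As $q$ has rank $\le5$, a simple graded submodule $V_0'\oplus V_1'$ has $\dim V_0'=\dim V_1'=c\le4$. On $C$, the ranks of $\alpha_0|_{V_1'}$ and $\alpha_1|_{V_0'}$ add up to at most $c$. So $E_1$ or $E_2$ has a subsheaf of rank $\le\frac c2$ with $c$ independent sections. This subsheaf cannot be proper, whence $n\le2$.
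\end{proof}

\begin{theorem}\label{thmC}
Let $C$ be a curve of genus $5$ and Clifford index $2$.
\begin{enumerate}
\item[(i)] Suppose that $\nu_m<\mu\le\nu_{m+1}$ with $m\ge2$. Then $B(n,d,k)\ne\emptyset$ if and only if either $c_mk\le m^2d+4mn$ and $(n,d,k)\ne tz_m$ for $t\ge2$, or $(n,d,k)=((m+1)^2,4m(m+1),c_m)$.
\item[(ii)] $B(n,4n,k)\ne\emptyset$ if and only if $k<2n$ or $k=2n\le4$.
\item[(iii)] For $m\ge2$ and $\nu_m<\mu<\nu_{m+1}$, $\widetilde B(n,d,k)\ne\emptyset$ if and only if $c_mk\le m^2d+4mn$. For $\mu=\nu_{m+1}$ or $\mu=4$, the condition is $k\le n+\frac{d^2}{16n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions \ref{Pm}, \ref{tz} and \ref{exC}, since $\eps_m=-1$ on the type of $P_{m+1}$. Part (ii) follows from Propositions \ref{parabola} and \ref{slope4}. In (iii), necessity follows by passing to stable factors, and sufficiency for $\mu\ne\nu_{m+1}$ by taking direct sums.

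For $\mu=\nu_{m+1}$, the inequality $k\le nf(\mu)$ is equivalent to $\eps_m\ge-t$, where $t=\lfloor n/(m+1)^2\rfloor$. Subtracting the type of $P_{m+1}^{\oplus t}$ leaves a triple $(n',d',k')$ with $\eps_m\ge0$. If $n'=0$, then $k'\le0$ and $P_{m+1}^{\oplus t}$ is the required bundle. Otherwise add to it a stable bundle of rank $n'$ and degree $d'$ with $h^0\ge k'$, which exists by (i).
\end{proof}

\section{Bundles of low rank, $k=n+1$ and the BN-map}\label{ext}

Substituting in the two theorems decides, up to Serre duality, all the cases left open in \cite[Propositions 6.2, 6.3 and 6.5]{ln}.

\begin{cor}
Let $C$ be any non-hyperelliptic curve of genus $5$.
\begin{enumerate}
\item[(i)] $B(2,8,4)$, $B(3,9,4)$, $B(3,10,5)$ and $B(3,12,5)$ are non-empty.
\item[(ii)] $B(3,9,5)$, $B(3,10,6)$, $B(3,11,6)$ and $B(3,12,6)$ are empty.
\item[(iii)] $B(n,d,n+1)\ne\emptyset$ for all $n\ge3$ and $2n<d\le4n$.
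\end{enumerate}
\end{cor}

We end by comparing the results for $2<\mu\le4$ with the Brill-Noether number $\beta=4n^2+1-k(k-d+4n)$. In the $(\mu,\lambda)$-plane, the BN-curve $\beta=1$ has equation $\lambda(\lambda+4-\mu)=4$.

For Clifford index $2$, the line $\eps_m=0$ is the tangent to this curve at slope $\zeta_m$. The only stable bundles above these tangent segments are the $P_m$, which have $\beta=0$. So $B(n,d,k)\ne\emptyset$ implies $\beta\ge0$ on every such curve, a point left open in \cite[Section 7]{ln}.

For trigonal curves, the boundary lies strictly above the BN-curve when $\frac52<\mu<3$ or $3<\mu<4$, so $\beta$ is unbounded below on non-empty loci. At $\mu=\frac52$ and $\mu=3$, however, all stable bundles other than $U$ and $T$ lie strictly below it. For instance, $B(8,20,11)$ and $B(9,27,14)$ have $\beta=4$ and $\beta=3$. They are non-empty on every curve of Clifford index $2$ and empty on every trigonal curve.

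\end{document}
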